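\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{{\mathbb G}_m}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\rR}{{\mathcal R}}
\newcommand{\Mm}{{\mathfrak m}}
\newcommand{\Nn}{{\mathfrak n}}
\newcommand{\Aa}{{\mathfrak a}}
\newcommand{\Bb}{{\mathfrak b}}
\newcommand{\Cc}{{\mathfrak c}}
\newcommand{\Ee}{{\mathfrak e}}
\newcommand{\ol}{\overline}
\newcommand{\prim}{{\textstyle\int}}
\newcommand{\ctensor}{\mathbin{\widehat\otimes}}
\newcommand{\vir}{{\rm vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{thm}{Theorem}[section]
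\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\title{Symmetric Obstruction Theories and\\ Arbitrary Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend and Fantechi computed the Behrend function at an isolated fixed
point of a torus action which is compatible with a symmetric obstruction
theory. Li and Qin extended their formula to all fixed points. We remove
the compatibility hypothesis, and we weaken symmetry to an isomorphism
between the obstruction sheaf and the sheaf of differentials.

If a connected algebraic group $G$ acts on the scheme in any way, the
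formula holds for every torus in $G$ on which all characters of $G$ are
trivial, for example for every torus in a semisimple group. This condition
is the best possible. For finite $p$-groups the formula holds modulo $p$.

For an arbitrary torus action we find the correction term. At an isolated
fixed point with tangent space of dimension $n$, the Behrend function
equals $(-1)^n\prod_i(1-\chi(F_i))$. The $F_i$ are Milnor fibres of
weighted homogeneous functions, whose critical loci split off from the
singularity up to integral closure.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsubsection{The fixed point formula}

Every complex scheme $X$ carries Behrend's constructible function $\nu_X$.
If $X$ is projective and has a symmetric obstruction theory, then its
virtual count is the weighted Euler characteristic $\chi(X,\nu_X)$,
see~\cite{Beh}. Suppose a torus $T$ acts on $X$ and fixes the point $P$,
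and write $V=T_X|_P$. The main theorem of Behrend and
Fantechi~\cite[Theorem~3.4]{BF} says that
\begin{equation}\label{bf}
\nu_X(P)=(-1)^{\dim V}\,,
\end{equation}
provided that $P$ is an isolated fixed point and the obstruction theory is
{\em equivariant symmetric}. This means that the action lifts to the
obstruction complex and preserves its bilinear form. Under the same
proviso on the obstruction theory, Li and Qin~\cite[Theorem~C]{LQ} proved
for any fixed point that
\begin{equation}\label{lq}
\nu_X(P)=(-1)^{\dim V-\dim V^T}\,\nu_{X^T}(P)\,.
\end{equation}

Neither side of (\ref{lq}) involves the obstruction theory. It is
therefore natural to ask what is true if $T$ acts only on the scheme. The
formula itself can then fail: for the critical locus $\spec\cc[x]/(x^2)$,
with the scaling action, its two sides are $2$ and $-1$. The purpose of
this paper is to answer the question in general.

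\subsubsection{Removing the compatibility}

We call a perfect obstruction theory {\em weakly symmetric} if it comes
with an isomorphism of coherent sheaves $\vartheta:ob\to\Omega_X$. This is
all that we shall use. Even locally, more schemes admit such a structure
than admit a symmetric one (Example~\ref{notsym}). We prove in
Theorem~\ref{main} that (\ref{lq}) holds in each of the following cases.

\smallskip\noindent
$\bullet$ The action of $T$ extends to a connected algebraic group
$G\supset T$, all of whose characters are trivial on $T$. No relation
between the action and the obstruction theory is assumed. In particular,
(\ref{bf}) and (\ref{lq}) hold for all actions of semisimple groups. For
every other pair $T\subset G$ there is a counterexample
(Example~\ref{sharp}).

\smallskip\noindent
$\bullet$ The linear map which $\vartheta$ induces at the single point
$P$, from the minimal obstruction space to the cotangent space, commutes
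with $T$. This case contains the theorems of \cite{BF} and \cite{LQ}.

\smallskip
The same statements hold modulo $p$ if $T$ is replaced by a finite
$p$-group. The first case cannot be reduced to \cite{BF} by changing the
obstruction theory, because it can happen that no $T$-equivariant
symmetric obstruction theory exists (Example~\ref{noteq}).

\subsubsection{The correction term}

The reason behind these results is that the singularity $(X,P)$
determines finitely many lines $\Lambda_1,\ldots,\Lambda_r$, and
$\vartheta$ determines a non-zero vector in each of them. Any torus fixing
$P$ acts on these lines by characters. Let $\kappa_1,\ldots,\kappa_q$ be
the non-trivial ones. In Theorem~\ref{product} we construct functions
$f_i$ of weight $\kappa_i$, in separate variables, such that up to
integral closure $X$ is the product of their critical loci with a germ
which satisfies~(\ref{lq}). If $P$ is isolated and $F_i$ is the Milnor
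fibre of $f_i$, we obtain
\begin{equation}\label{general}
\nu_X(P)=(-1)^{\dim V}\prod_{i=1}^q\big(1-\chi(F_i)\big)\,,
\end{equation}
with no hypothesis on the action.

\subsubsection{An example}

Let $X=Z(df)$ with $f=x^3+y^3$. The two-dimensional torus acts on $X$, and
moves $f$ through the family $ax^3+by^3$. The module
$\Omega_X=\O_X/(x)\oplus\O_X/(y)$ has two indecomposable summands, and $a$
and $b$ are coordinates on the corresponding lines $\Lambda_1$ and
$\Lambda_2$. Formula~(\ref{general}) reads $4=(1-3)^2$.

Here the two summands are not isomorphic, so a connected group can only
rescale them. The key point of the paper is that the non-free summands of
$\Omega_X$ are always pairwise non-isomorphic, once we divide by a certain
nilpotent ideal (Proposition~\ref{multone}). If the group does not rescale
them, we can average $\vartheta$. The resulting invariant 1-form need not
be almost closed and need not cut out $X$, but it still computes $\nu_X$.

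\subsubsection{Earlier work}

For d-critical loci with invariant d-critical structure,
Descombes~\cite{Des} has lifted (\ref{lq}) to perverse sheaves; we treat
only the numerical invariant. Jiang~\cite{Jiang} relates $\chi(X,\nu_X)$
to cosection localization when the obstruction theory is equivariant. That
a symmetric obstruction theory need not come from a critical locus is due
to Pandharipande and Thomas~\cite{PT}.

Several of our tools are adapted from elsewhere.
Proposition~\ref{criterion} combines Behrend's argument that obstruction
cones are Lagrangian~\cite[Theorem~4.9]{Beh} with the cosection lemma of
Kiem and Li~\cite{KL}. Section~\ref{degrees} recasts the linking number
arguments of \cite{BF} and \cite{LQ} in terms of equivariant degrees;
compare the equivariant indices of Ebeling and Gusein-Zade~\cite{EG}. For
homogeneous forms, the link between Jacobian ideals and sums in separate
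variables is well known, see Harrison~\cite{Har} and Wang~\cite{Wang}. The
operation $\prim$ of Section~\ref{splitting} is Pellikaan's primitive
ideal~\cite{Pel}.

\subsubsection{Conventions}

Schemes are of finite type over $\cc$, points are closed, and $X^H$ is the
fixed subscheme. A fixed point is {\em isolated} if its tangent space has
no non-zero invariant vector.

A {\em local ring} is a quotient of a ring of convergent or formal power
series. We write $\Mm$ for its maximal ideal, $P$ for its closed point,
$\Omega_R$ for its universally finite module of differentials, and
$N|_P=N/\Mm N$. Modules are finitely generated. As our local rings are
henselian, the Krull-Schmidt theorem holds, and the endomorphism ring of
an indecomposable module is local with residue field $\cc$.

The integral closure of an ideal $I$ is denoted $\ol I$. Its formation
commutes with completion~\cite{HS}. For germs of vector valued holomorphic
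functions we write $s'\preceq s$ if $|s'|\le c|s|$ for some constant $c$.
Equivalently, the components of $s'$ are integral over the ideal generated
by those of $s$, see~\cite{LT}. We write $s'\asymp s$ if also
$s\preceq s'$. We write $s'\ll s$ if $s'\preceq s$ and $|s'|/|s|$ tends to
$0$ at every point of $Z(s)$ near the origin.

Recall from \cite[\S1]{Beh} that
$\nu_X=\sum(-1)^{\dim Z}\mult(C')\Eu_{Z}$. The sum is over the components
$C'$ of the normal cone of $X$ in a smooth space, $Z$ is the image of $C'$
in $X$, and $\Eu$ is the local Euler obstruction. This definition applies
to analytic spaces, commutes with analytification~\cite[\S4]{JS}, and is
multiplicative in products. If $f\in\Mm^2$ is a holomorphic germ on
$\cc^n$ with Milnor fibre $F$, then by \cite{PP}
\begin{equation}\label{milnor}
\nu_{Z(df)}(0)=(-1)^n\big(1-\chi(F)\big)\,.
\end{equation}

\section{Weakly symmetric obstruction theories}

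\subsection{Differential ideals}

\begin{defn}
An ideal $\Nn\subset\Mm$ of a local ring $R$ is {\bf differential} if
$d\Nn\subset\Nn\,\Omega_R$. Sums of differential ideals are differential,
so there is a largest one. We denote the quotient of $R$ by it by
$R^\flat$.
\end{defn}

We have $\Omega_{R^\flat}=\Omega_R\otimes R^\flat$. Hence the preimage in
$R$ of a differential ideal of $R^\flat$ is differential, and so $R^\flat$
has no non-zero differential ideal. If $R=S/I$, we write
$R^\flat=S/I^\flat$. A typical differential ideal is the one generated by
a function $f\in\Mm^2$ in the local ring of $Z(df)$.

\begin{lem}\label{integral}
Let $I\subset J\subset\Mm$ be ideals in a power series ring $S$, such that
$dJ\subset dI+J\Omega_S$. Then $J\subset\ol I$. In particular,
$I^\flat\subset\ol I$.
\end{lem}
\begin{pf}
By the valuative criterion, it suffices to compare the orders of $I$ and
$J$ along local $\cc$-algebra homomorphisms $S\to{\mathbb K}[[t]]$, where
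${\mathbb K}$ is a field. Suppose $J$ has finite order $m\ge1$. Then the
$t$-derivative of some element of $J$ has order $m-1$. By hypothesis, the
same is true for some element of $I$, which therefore has order $m$.
\end{pf}

\subsection{Summands of the module of differentials}\label{summands}

Suppose that $\Omega_R=N\oplus N'$. Write $R=S/I$ with $I\subset\Mm^2$,
where $S$ is a power series ring in variables $x_i$, $y_j$, such that the
$dx_i$ give a basis of $N|_P$ and the $dy_j$ a basis of $N'|_P$. We call
such coordinates {\em adapted}. Then $N$ and $N'$ are generated by the
images of forms
$$\theta_i=dx_i+\psi_i\,,\qquad\theta'_j=dy_j+\psi'_j\,,$$
respectively, with $\psi_i\in\sum_j\Mm\,dy_j$ and
$\psi'_j\in\sum_i\Mm\,dx_i$. Let $\xi_i,\xi'_j$ be the basis of vector
fields dual to $\theta_i,\theta'_j$.

We say that $f\in I$ is {\em of type $N$} if $\xi'_jf\in I$ for all $j$,
and {\em of type $N'$} if $\xi_if\in I$ for all $i$. The kernel of
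$\Omega_S\otimes R\to\Omega_R$ consists of the $df$ with $f\in I$. Since
the sum of $N$ and $N'$ is direct, every element of $I$ is the sum of an
element of type $N$ and an element of type $N'$.

For any module $N$, let $\Ee(N)\subset\Mm$ be the ideal generated by the
coefficients of all relations among a minimal set of generators. It does
not depend on the generators, and it vanishes if and only if $N$ is free.

\begin{lem}\label{fitting}
If $\Omega_R=N\oplus N'$, then $d\,\Ee(N)\subset\Ee(N)\,\Omega_R+N$.
\end{lem}
\begin{pf}
The preimage $\Ee\subset S$ of $\Ee(N)$ is generated by $I$ and the
elements $\xi_if$, for $f\in I$. It is enough to take $f$ of type $N$. All
first derivatives of such an $f$ lie in $\Ee$. Therefore
$$\xi'_j(\xi_if)=\xi_i(\xi'_jf)+[\xi'_j,\xi_i]f\in\Ee\,,$$
and these are the coefficients of the $\theta'_j$ in $d(\xi_if)$.
\end{pf}

\begin{prop}\label{multone}
Let $R$ be a local ring, and write
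\begin{equation}\label{ks}
\Omega_{R^\flat}=N_0\oplus N_1\oplus\ldots\oplus N_r\,,
\end{equation}
where $N_0$ is free and $N_1,\ldots,N_r$ are indecomposable and not free.
Then the ideals $\Ee(N_1),\ldots,\Ee(N_r)$ are distinct. In particular, no
two of $N_1,\ldots,N_r$ are isomorphic.
\end{prop}
\begin{pf}
Suppose $\Ee=\Ee(N_i)=\Ee(N_j)$ with $i\ne j$. By Lemma~\ref{fitting},
$$d\Ee\subset(\Ee\,\Omega_{R^\flat}+N_i)\cap(\Ee\,\Omega_{R^\flat}+N_j)
=\Ee\,\Omega_{R^\flat}\,.$$
So $\Ee$ is differential, hence zero, and $N_i$ is free.
\end{pf}

\subsection{The lines attached to a singularity}\label{lines}

Recall that a perfect obstruction theory for $X$ is a morphism $E\to L_X$
to the cotangent complex, with $E$ perfect of amplitude in $[-1,0]$, which
is bijective on $h^0$ and surjective on $h^{-1}$. Its obstruction sheaf is
$ob=h^1(E^\vee)$.

\begin{defn}
A {\bf weakly symmetric obstruction theory} is a perfect obstruction
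theory together with an isomorphism $\vartheta:ob\to\Omega_X$.
\end{defn}

A symmetric obstruction theory in the sense of \cite{BF} includes an
isomorphism $E\to E^\vee[1]$. Taking $h^0$, we see that it is weakly
symmetric.

Fix $P\in X$ and let $V=T_X|_P$. Embed the analytic germ $(X,P)$ into
$(V,0)$, inducing the identity on tangent spaces. Its local ring is then
$R=S/I$, with $S=\O_{V,0}$ and $I\subset\Mm^2$. The {\em minimal
obstruction space} is
$$W=(I/\Mm I)^\vee=h^1\big((L_X|_P)^\vee\big)\,,$$
where $L_X|_P$ is the derived fibre. A perfect obstruction theory gives an
injection $W\to ob|_P$. So a weakly symmetric one gives a linear map
$$\vartheta_P:W\longrightarrow V^\vee\,.$$

A linear section of $I\to I/\Mm I$ defines a holomorphic germ $s:V\to W$
with zero scheme $X$. We put
$$O=\cok\big(ds:R^\flat\otimes V\to R^\flat\otimes W\big)\,,\qquad
\Omega=\Omega_{R^\flat}=\cok(ds^\vee)\,.$$
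Thus $O|_P=W$ and $\Omega|_P=V^\vee$. Two choices of $s$ differ by a
matrix congruent to $1$ modulo $\Mm$, and two embeddings differ by an
automorphism of $(V,0)$ tangent to the identity. Hence $O$ is intrinsic to
$(X,P)$, up to isomorphisms which induce the identity on $W$.

\begin{lem}\label{split}
For every weakly symmetric obstruction theory defined near $P$, there is a
split injection $O\to\Omega$, with free cokernel, whose fibre at $P$ is
$\vartheta_P$.
\end{lem}
\begin{pf}
Over $R$, represent $E$ by a complex of free modules $[E_1\to E_0]$ whose
differential vanishes at $P$. Represent the obstruction theory by a map of
complexes to $[I/I^2\to\Omega_S\otimes R]$. Then
$E_0\to\Omega_S\otimes R$ is bijective and $E_1\to I/I^2$ is onto. So
$E_1=(R\otimes W^\vee)\oplus R^l$, where the first summand maps to $I/I^2$
by $s$ and the second by zero. It follows that
$ob\otimes R^\flat=O\oplus(R^\flat)^l$. Now apply $\vartheta$.
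\end{pf}

Assume from now on that $X$ admits a weakly symmetric obstruction theory
near $P$. Decompose $\Omega$ as in (\ref{ks}). By the lemma and the
Krull-Schmidt theorem,
$$O=O_0\oplus O_1\oplus\ldots\oplus O_r\,,$$
with $O_0$ free and $O_i\cong N_i$ for $i\ge1$.

Let $\sigma:O\to\Omega$ be a homomorphism and $i\ge1$. An endomorphism of
$N_i$ which factors through an indecomposable module not isomorphic to
$N_i$ is not a unit. By Proposition~\ref{multone}, the block $O_i\to N_i$
of $\sigma$ is therefore invertible if and only if some composition
$$N_i\longrightarrow O\stackrel{\sigma}{\longrightarrow}\Omega
\longrightarrow N_i$$
is invertible. The $\sigma$ for which this fails form a hyperplane in the
$\cc$-vector space $\Hom(O,\Omega)$, and this hyperplane depends only on
the isomorphism class of $N_i$.

\begin{defn}
Let $\Lambda_i$ be the quotient of $\Hom(O,\Omega)$ by this hyperplane,
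and $\Lambda=\Lambda_1\oplus\ldots\oplus\Lambda_r$. An element of
$\Lambda$ is {\bf non-degenerate} if all of its $r$ components are
non-zero.
\end{defn}

The map $\Hom(O,\Omega)\to\Lambda$ is onto, and the class of $\sigma$
depends only on $\sigma|_P$. So $\Lambda$ is a subquotient of
$\Hom(W,V^\vee)$, intrinsic to $(X,P)$. Every automorphism of the germ
acts on $\Lambda$ and permutes the lines $\Lambda_i$. A torus acts on each
line by a character. By Lemma~\ref{split}, {\em every weakly symmetric
obstruction theory has a non-degenerate class $[\vartheta_P]\in\Lambda$.}

\begin{prop}\label{orbit}
Let a connected algebraic group $G$ act on $X$, and suppose given a weakly
symmetric obstruction theory on an open neighbourhood of the orbit of $P$.
If $h\in G$ fixes $P$, and all characters of $G$ are trivial on $h$, then
$h$ fixes $[\vartheta_P]$.
\end{prop}
\begin{pf}
For $g\in G$, pull back the obstruction theory and $\vartheta$ by $g$.
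This gives a weakly symmetric obstruction theory near $P$, and hence a map
$\vartheta^g_P:W\to V^\vee$ with non-degenerate class.

This map depends algebraically on $g$. Indeed, the pullbacks of $L_X$ by
the action and by the projection $G\times X\to X$ are both isomorphic to
$L_{G\times X/G}$. So the derived pullback of $L_X$ by the orbit map
$a:G\to X$ is $\O_G\otimes L_X|_P$. Pull back $E\to L_X$ by $a$, dualize,
and take $h^1$. We get the first arrow in
$$\O_G\otimes W\longrightarrow a^\ast ob
\stackrel{\vartheta}{\longrightarrow}a^\ast\Omega_X=\O_G\otimes V^\vee\,,$$
and the fibre of this composition at $g$ is $\vartheta^g_P$.

Dividing the $i$-th component of $[\vartheta^g_P]$ by that of
$[\vartheta_P]$, we obtain a morphism of varieties $G\to\Gm$ which maps
$1$ to $1$. By Rosenlicht's theorem~\cite{Ros}, every such morphism is a
character. Hence
$h^{-1}\cdot[\vartheta_P]=[\vartheta^h_P]=[\vartheta_P]$.
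\end{pf}

\section{Lagrangian 1-forms}

\subsection{Normal cones}

Let $s$ be a holomorphic section of a vector bundle on a smooth germ
$(M,0)$, with $s(0)=0$. Let $C_s$ be the normal cone of $Z(s)$, embedded
in the bundle by $s$. Its cycle $[C_s]$ is the limit of the graphs of
$ts$, as $t\to\infty$, see~\cite[Remark~5.1.1]{Ful}.

\begin{lem}\label{cones}
{\rm(a)} If $s'\preceq s$, the projection $C_{(s,s')}\to C_s$ is finite
and maps $[C_{(s,s')}]$ to $[C_s]$.

\noindent{\rm(b)} If $s'\ll s$, then $\nu_{Z(s,s')}=\nu_{Z(s)}$.
\end{lem}
\begin{pf}
The graphs of $t(s,s')$ all lie in a set of the form $\{|e'|\le c|e|\}$,
on which the projection $(e,e')\mapsto e$ is proper. Proper pushforward
commutes with specialization, which proves (a). In case (b), the support
of $C_{(s,s')}$ lies in $\{e'=0\}$, so the two cycles coincide by (a).
\end{pf}

\begin{defn}
A holomorphic 1-form $\omega$ on $(M,0)$ with $\omega(0)=0$ is {\bf
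Lagrangian} if the tautological 1-form of the cotangent bundle vanishes on
the smooth locus of the support of $C_\omega$.
\end{defn}

The components of $C_\omega$ are then conic Lagrangian, so each is the
conormal variety of its image in $M$. The sum of Lagrangian forms in
separate variables is Lagrangian, because its cone is the product of their
cones.

\begin{lem}\label{compare}
If $\omega\asymp\omega'$ are both Lagrangian, then
$\nu_{Z(\omega)}=\nu_{Z(\omega')}$.
\end{lem}
\begin{pf}
Let $D$ be a component of $C_{(\omega,\omega')}$, with image $Z$ in $M$.
By Lemma~\ref{cones}(a), each of the two projections maps $D$ finitely
onto the conormal variety of $Z$. Over a general point $z\in Z$, it is a
finite linear projection of the cone $D_z$ onto a vector space. Its degree
is therefore the degree of the cone $D_z$, which is the same for both
projections. Thus $[C_\omega]=[C_{\omega'}]$.
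\end{pf}

\subsection{A criterion}

\begin{prop}\label{criterion}
Let $s:(M,0)\to(W,0)$ be a holomorphic map to a vector space, and $I$ the
ideal of $Z(s)$. Let $A=\O_{M,0}/J$, where $I\subset J\subset\ol I$. Let
$\sigma:\O_M\otimes W\to\Omega_M$ and $\lambda:\O_M\otimes W\to\O_M^l$ be
homomorphisms such that

{\rm(i)} $(\sigma,\lambda)$ is injective on the fibre at $0$,

{\rm(ii)} for every vector field $\xi$, the image of $\sigma(\xi s)$ in
$\Omega_A$ and the image of $\lambda(\xi s)$ in $A^l$ vanish.

\noindent Then $\omega=\sigma(s)$ is Lagrangian, $\lambda(s)\ll\omega$,
and $Z(s)=Z(\omega,\lambda(s))$.
\end{prop}
\begin{pf}
The last claim follows from (i). We may assume that $I\ne0$. Let $\pi$ be
the normalized blow-up of $I$. Near a general point of any component of
the exceptional divisor, there are coordinates $(t,z_1,z_2,\ldots)$ such
that $\pi^\ast s=t^mc$, where $m\ge1$ and $c$ vanishes nowhere. The points
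$\big(\pi(0,z),\tau c(0,z)\big)$ obtained in this way, with $\tau\in\cc$,
are dense in $C_s$. As $J\subset\ol I$, we have $\pi^\ast J\subset(t^m)$.

Modulo $t^m$ we have $\partial_t\pi^\ast s\equiv mt^{m-1}c$. By the chain
rule and (ii), $\lambda(\partial_t\pi^\ast s)\equiv0$. So $\lambda(c)=0$
for $t=0$, and $\lambda$ vanishes on the support of $C_s$. Every limit of
$s/|s|$ at a point of $Z(s)$ lies in $C_s$, whence $\lambda(s)\ll s$.
Together with (i), this gives $\omega\asymp s$ and $\lambda(s)\ll\omega$.
It also gives $C_\omega=\sigma(C_s)$ as sets.

Again by (ii), $\sigma(\partial_t\pi^\ast s)$ is congruent modulo $t^m$ to
a combination of the covectors $dg$, for $g\in J$. The value of $dg$ on
$\partial\pi/\partial z_j$ is $\partial_{z_j}\pi^\ast g$, which is
divisible by $t^m$. Therefore $\sigma(c)$ vanishes on
$\partial\pi/\partial z_j$ for $t=0$. This says that the tautological form
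vanishes on $\sigma(C_s)$.
\end{pf}

Taking for $\sigma$ the identity, we recover the fact that $df$ is
Lagrangian for all $f\in\Mm^2$.

\subsection{Invariant forms}\label{invariant}

Return to the situation of Section~\ref{lines}. Let a reductive group $H$
act on $X$ and fix $P$, and let $K\subset H$ be a maximal compact
subgroup. Averaging over $K$, we make first the embedding
$(X,P)\subset(V,0)$, and then the map $s:V\to W$, equivariant for $K$. As
$K$ is Zariski dense in $H$, the germ of $X^H$ is the scheme-theoretic
intersection $X\cap V^H$.

If $U$ is a finite dimensional representation of $K$, then every
$K$-stable submodule of $S\otimes U$ is preserved by averaging against a
character of $K$. This is because submodules are closed in the $\Mm$-adic
topology. It applies in particular to the module
$$\hH\subset S\otimes\Hom(W,V^\vee)$$
of all homomorphisms $S\otimes W\to\Omega_S$ which descend to
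$O\to\Omega$. The natural map $\hH\to\Lambda$ is onto and equivariant.

\begin{prop}\label{average}
Suppose that $H$ fixes a non-degenerate element of $\Lambda$. Then there
are a $K$-invariant Lagrangian form $\omega$ on $(V,0)$ and a tuple of
functions $g\ll\omega$, such that $X=Z(\omega,g)$.
\end{prop}
\begin{pf}
Lift the element to $\hH$ and average. We get an invariant $\sigma\in\hH$
with non-degenerate class. The block
$\bigoplus_{i\ge1}O_i\to\bigoplus_{i\ge1}N_i$ of $\sigma$ has invertible
diagonal entries. By Proposition~\ref{multone} its other entries are maps
between non-isomorphic indecomposable modules, so the block is invertible.
Let $\lambda$ be a lift to $S\otimes W$ of the projection of $O$ onto the
free module $O_0$. Then Proposition~\ref{criterion} applies, with
$J=I^\flat$, by Lemma~\ref{integral}. Take $\omega=\sigma(s)$ and
$g=\lambda(s)$.
\end{pf}

\section{The main theorem}

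\subsection{Preliminaries on degrees}\label{degrees}

Let $V$ be a hermitian vector space of dimension $n$. For a 1-form
$\omega$, let $\omega^\sharp(x)\in V$ be the vector dual to $\omega(x)$.
In unitary coordinates, its entries are the complex conjugates of the
coefficients of $\omega$. The self-map of the empty sphere is given
degree~$1$.

\begin{lem}\label{degree}
Let $\omega$ be a Lagrangian form on $(V,0)$. For small $\epsilon>0$, and
$t$ large with respect to $\epsilon$, the map $u(x)=x-t\omega^\sharp(x)$
has no zero on the sphere $|x|=\epsilon$, and $u/|u|$ has degree
$(-1)^n\nu_{Z(\omega)}(0)$ on this sphere.
\end{lem}
\begin{pf}
Let $\Delta$ be the graph of $\sum\ol x_i\,dx_i$, oriented by its
projection to $V$. We use the local index formula, as in the proof of
\cite[Proposition~4.22]{Beh}: the conormal variety of an irreducible
analytic set $Z\ni0$ has an isolated intersection with $\Delta$ at the
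origin, of multiplicity $(-1)^{\dim Z}\Eu_Z(0)$.

So over a small closed ball, $C_\omega$ meets $\Delta$ only in the origin,
with multiplicity $\nu_{Z(\omega)}(0)$. For large $t$, the graph of
$t\omega$ then misses $\Delta$ over the boundary sphere, and has the same
intersection number with $\Delta$ over the ball. This number is the degree
of $\ol x-t\omega(x)$. Complex conjugation multiplies it by $(-1)^n$.
\end{pf}

The next lemma is classical, see~\cite[Chapter~II]{tD}.

\begin{lem}\label{smith}
Let $K$ act unitarily on $V$. Let $u$ be an equivariant self-map of the
unit sphere, and $u^K$ its restriction to the sphere of $V^K$. If $K$ is a
compact torus, then $\deg u=\deg u^K$. If $K$ is a finite $p$-group, then
$\deg u\equiv\deg u^K$ modulo $p$.
\end{lem}
\begin{pf}
In the second case we may assume that $K=\zz/p$, by induction on the
order, using a central subgroup. Take coefficients in ${\mathbb Q}$ or
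${\mathbb F}_p$, respectively. Extend $u$ radially to the one-point
compactification of $V$. It multiplies the equivariant Thom class by
$\deg u$. This class restricts to the Thom class of $V^K$ times the Euler
class of $V/V^K$. The latter is a product of non-zero weights, and hence
is non-zero in $H^\ast(BK)$. The claim follows.
\end{pf}

\begin{prop}\label{formloc}
Let $\omega$ be a Lagrangian form on $(V,0)$, invariant under a compact
torus $K$ acting linearly. Then
$$\nu_{Z(\omega)}(0)=(-1)^{\dim V-\dim V^K}\nu_{Z(\omega)\cap V^K}(0)\,.$$
If $K$ is a finite $p$-group, the same holds modulo $p$.
\end{prop}
\begin{pf}
At points of $V^K$ the covector $\omega$ is invariant. So
$Z(\omega)\cap V^K$ is the zero scheme of the pullback $\omega^K$ of
$\omega$ to $V^K$, and the graph of $t\omega^K$ lies in that of $t\omega$.
Thus $C_{\omega^K}\subset C_\omega$. A holomorphic form which vanishes on
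the smooth locus of an analytic set also vanishes on that of every
analytic subset. Hence $\omega^K$ is Lagrangian.

Choose an invariant metric. The map $u$ of Lemma~\ref{degree} is
equivariant, and restricts on $V^K$ to the corresponding map for
$\omega^K$. Now apply Lemma~\ref{smith}.
\end{pf}

\subsection{The fixed point formula}

\begin{thm}\label{main}
Let $X$ be a scheme with a weakly symmetric obstruction theory. Let $H$ be
a torus or a finite $p$-group acting on $X$, let $P$ be a fixed point and
$V=T_X|_P$. Assume one of the following:

{\rm(a)} the action on the scheme $X$ extends to a connected algebraic
group $G\supset H$, all of whose characters are trivial on $H$;

{\rm(b)} the linear map $\vartheta_P:W\to V^\vee$ commutes with $H$;

{\rm(c)} $H$ fixes a non-degenerate element of $\Lambda$.

\noindent If $H$ is a torus, then
$$\nu_X(P)=(-1)^{\dim V-\dim V^H}\,\nu_{X^H}(P)\,,$$
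and in particular $\nu_X(P)=(-1)^{\dim V}$ if $P$ is isolated. If $H$ is a
$p$-group, these formulas hold modulo $p$.

The obstruction theory is needed only near the $G$-orbit of $P$ in
case~{\rm(a)}, and only near $P$ in the other cases.
\end{thm}
\begin{pf}
In cases (a) and (b), the group $H$ fixes $[\vartheta_P]$; for (a) this is
Proposition~\ref{orbit}. So assume (c), and write $X=Z(\omega,g)$ as in
Proposition~\ref{average}. The relation $g\ll\omega$ persists on $V^H$. By
Lemma~\ref{cones}(b) we therefore have
$$\nu_X(P)=\nu_{Z(\omega)}(0)\,,\qquad
\nu_{X^H}(P)=\nu_{Z(\omega)\cap V^H}(0)\,.$$
Proposition~\ref{formloc} finishes the proof.
\end{pf}

\begin{cor}
Let a connected semisimple group act on a scheme $X$ which admits a weakly
symmetric obstruction theory. Let $T$ be a subtorus, all of whose fixed
points are isolated. Then
$$\chi(X,\nu_X)=\sum_{P\in X^T}(-1)^{\dim T_X|_P}\,.$$
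If $X$ is projective, this is the virtual count of every symmetric
obstruction theory on $X$.
\end{cor}
\begin{pf}
The level sets of $\nu_X$ are $T$-invariant, so they have the same Euler
characteristics as their fixed loci. Apply Theorem~\ref{main}(a). The last
claim is \cite[Theorem~4.18]{Beh}.
\end{pf}

\subsection{Examples}

\begin{ex}\label{sharp}
The condition on $H\subset G$ in Theorem~\ref{main}(a) is necessary.
Suppose a character of $G$ is non-trivial on $H$. Let $G$ act through this
character on the critical locus $X=\spec\cc[x]/(x^m)$, where $m\ge2$. Then
$X^H$ is a reduced point, and the two sides of the formula are $m$ and
$-1$. If $H$ is a $p$-group, take $m=p$.
\end{ex}

The next two examples use $\phi=y^5+z^5+y^3z^3$. At the origin, $\phi$
does not belong to its Jacobian ideal. Indeed, $5\phi$ is congruent to
$-y^3z^3$ modulo this ideal, whose ideal of initial forms is $(y^4,z^4)$.

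\begin{ex}\label{noteq}
Let $\A^8$ be the space of pairs of $2\times2$ matrices, on which $SL_2$
acts by left multiplication. Substitute the two determinants for $y$ and
$z$ in $\phi$. We get an invariant function $\tilde\phi$, with Jacobian
ideal $J$. By flatness of $\A^8\to\A^2$, we have $\tilde\phi\notin J$ at
the origin. Define $X\subset\A^8\times\A^3$ by
$$I=(J,\ \tilde\phi x_1,\ \tilde\phi x_2,\ \tilde\phi x_3)\,.$$
The group $SL_2\times SL_3$ acts on $X$ and fixes the origin. Near the
origin, $X$ is the critical locus of
$\tilde\phi\cdot(1+x_1^2+x_2^2+x_3^2)$.

Let $T$ be the one-parameter subgroup which gives the coordinates on
$\A^8$ the weights $\pm1$, and $x_1,x_2,x_3$ the weights $2,2,-4$. The
origin is an isolated fixed point, and Theorem~\ref{main}(a) applies. But
$\tilde\phi x_3$ is a non-zero element of $I/\Mm I$ of weight $-4$, and no
coordinate has weight $4$. So there is no equivariant injection
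$W\to V^\vee$. Hence no neighbourhood of the origin has a $T$-equivariant
symmetric obstruction theory.
\end{ex}

\begin{ex}\label{notsym}
Let $\phi_j=\phi(y_j,z_j)$ for $j=1,2,3$, and let $J$ be the sum of the
three Jacobian ideals. Define $X\subset\A^9$ by the ideal $I$ generated by
$J$ and the entries of the cross product
$$e=(\phi_1,\phi_2,\phi_3)\times(x_1,x_2,x_3)\,.$$
Modulo $J$, the Jacobian matrix of these nine equations is the direct sum
of a symmetric and a skew matrix. It thus has the same cokernel as its
transpose, and $X$ has a weakly symmetric obstruction theory.

Suppose $X$ had a symmetric one near the origin. By
\cite[Proposition~2.6]{BF}, applied to the trivial action, its germ would
be the zero scheme of a form $\omega$ on $(\cc^9,0)$ with
$d\omega\equiv0$ modulo $I$. Let $a_i$ be the coefficient of $dx_i$. As
$I\subset\Mm^4$, the quartic part of $\omega$ is closed. Its coefficients
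are combinations of the $y_j^4$ and $z_j^4$, so the $a_i$ have no quartic
part. Hence $a\equiv c\,e$ modulo $\Mm J$, for a $3\times3$ matrix $c$.

The matrix $(\partial a_i/\partial x_j)$ is symmetric modulo $I$. Set
$x=0$, and note that the $\phi_j$ are linearly independent modulo
$J+\Mm(\phi_1,\phi_2,\phi_3)$. We find that $c(0)b$ is symmetric for every
skew matrix $b$, which forces $c(0)=0$. So $a_i\in\Mm I$, and $I$ has six
generators. This is impossible, as the six generators of $J$ are
independent in $I/\Mm I$, and $I\ne J$.
\end{ex}

\section{Arbitrary torus actions}

We now allow the torus to act non-trivially on $\Lambda$. To isolate the
effect of each line $\Lambda_i$, we find a subspace of $X$ tangent to the
summand $N_i$, and compare $X$ with the product of these subspaces.

\subsection{Leaves}

\begin{defn}
Let $\Omega_R=N\oplus N'$. A {\bf leaf} of $N$ is a local quotient ring
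$A$ of $R$, such that $N\otimes A\to\Omega_A$ is bijective,
$N'\to\Omega_A|_P$ is zero, and $N'\otimes A$ is free.
\end{defn}

\begin{lem}\label{leaves}
Leaves exist. If a compact group acts on $R$ and preserves $N$ and $N'$,
there is an invariant leaf.
\end{lem}
\begin{pf}
Let $\Nn\subset\Mm$ be the largest ideal with
$d\Nn\subset\Nn\,\Omega_R+N'$, and $R'=R/\Nn$. By Lemma~\ref{fitting} we
have $\Ee(N')\subset\Nn$, so $N'\otimes R'$ is free. Moreover,
$\Omega_{R'}=(N\otimes R')\oplus N''$, where $N''$ is a quotient of $N'$.
Lemma~\ref{fitting} for $R'$ and the maximality of $\Nn$ give
$\Ee(N'')=0$, so $N''$ is free.

Choose elements $y_j$ of the maximal ideal of $R'$ whose differentials at
$P$ form a basis of $N''|_P$. In the equivariant case, let them span an
invariant subspace. The $dy_j$ freely generate a complement of
$N\otimes R'$, so $A=R'/(y_j)$ is a leaf.
\end{pf}

\subsection{Splitting modulo differential ideals}\label{splitting}

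In this subsection all local rings are complete. For an ideal $J$ of a
power series ring $S$, let $\prim J$ be the set of $g\in\Mm$ all of whose
first derivatives lie in $J$. For $R=S/I$ with $I\subset\Mm^2$, define
$$I_0=S\,,\qquad I_{k+1}=I+\prim I_k\,,\qquad R_k=S/I_k\,.$$
Thus $I_1=\Mm$ and $I_2=\Mm^2$. The image $\Phi^k$ of $I_k$ in $R$ is
intrinsic, and is respected by homomorphisms, because
\begin{equation}\label{phi}
\Phi^{k+1}=\{g\in\Mm\mid dg\in\Phi^k\Omega_R\}\,.
\end{equation}
By induction and the Leibniz rule, the $I_k$ decrease, all $I_k$ and
$\prim I_k$ are ideals, and $I_kI_l\subset I_{k+l}$.

Every differential ideal lies in $\Nn=\bigcap\Phi^k$. By Chevalley's
lemma, each $\Nn+\Mm^l$ contains some $\Phi^k$. So $\Nn$ is itself
differential, by (\ref{phi}), and
$$R^\flat=\varprojlim R_k\,.$$

\begin{lem}\label{tensor}
Let $\Aa\subset(x)^2\subset\cc[[x]]$ and $\Bb\subset(y)^2\subset\cc[[y]]$
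be ideals, and $J=(\Aa,\Bb)\subset S=\cc[[x,y]]$. Write
$\Omega_{S/J}=\Omega_x\oplus\Omega_y$ and $d=d_x+d_y$ for the evident
decompositions. Then for all $k$:

\noindent{\rm(a)} $J_k=\sum_{i+j=k}\Aa_i\Bb_jS$.

\noindent{\rm(b)} There is a $\cc[[x]]$-linear map
$h:\Omega_y\to S/J_{k+1}$, such that $h(d_yg)=g-g(x,0)$ for $g\in S$, and
$h(J_j\Omega_y)\subset J_{j+1}/J_{k+1}$ for $j\le k$.
\end{lem}
\begin{pf}
Let $B=\cc[[y]]/\Bb$. By (\ref{phi}), the map
$d:\Mm_B/\Phi^{k+1}\to\Omega_B/\Phi^k\Omega_B$ is an injection of finite
dimensional vector spaces, and the preimage of $\Phi^j\Omega_B$ is
$\Phi^{j+1}$. So it has a linear left inverse which maps $\Phi^j\Omega_B$
into $\Phi^{j+1}$ for all $j\le k$. Extend it $\cc[[x]]$-linearly. This
proves (b) with $J_k$ replaced by the right hand side $\Psi_k$ of (a).

For (a), assume $J_k=\Psi_k$. The Leibniz rule gives
$\Psi_{k+1}\subset J_{k+1}$. Conversely, let $g\in J_{k+1}$. Applying $h$
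to $d_yg$ gives $g-g(x,0)\in\Psi_{k+1}$. Also $g(x,0)\in\Aa_{k+1}$, since
homomorphisms respect the filtrations.
\end{pf}

\begin{prop}\label{derham}
Let $\Omega_R=N\oplus N'$, and let $A$ and $B$ be leaves of $N$ and $N'$.
Then $R^\flat\cong A^\flat\ctensor B^\flat$.
\end{prop}
\begin{pf}
We use the notation of Section~\ref{summands}. We claim that for each
$k\ge2$ there are adapted coordinates, and an ideal $J=(\Aa,\Bb)$ as in
Lemma~\ref{tensor}, such that
\begin{equation}\label{level}
I_j=J_j\quad\text{for all $j\le k$}\,.
\end{equation}
For $k=2$, take $J=0$. Assume (\ref{level}). Steps 1 to 3 pass to $k+1$.

The module $\ol\Omega=\Omega_S/(dI_k+I_{k-1}\Omega_S)$ equals both
$\Omega_R\otimes R_{k-1}$ and $\Omega_{S/J}\otimes R_{k-1}$. So it has two
decompositions
$$\ol\Omega=\ol N\oplus\ol N{}'=\ol\Omega_x\oplus\ol\Omega_y\,,$$
which agree at $P$. The projections $\ol N\to\ol\Omega_x$ and
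$\ol N{}'\to\ol\Omega_y$ are onto by Nakayama's lemma. Counting lengths,
we see that they are bijective.

For $g\in\Mm$, put $\mix g=g-g(x,0)-g(0,y)$. The operator $\mix$ is
idempotent, and preserves each $J_j$ with $j\ge1$.

\smallskip
{\em Step 1. There is a vector field $w$ with coefficients in $\Mm^2$,
such that}
\begin{equation}\label{w}
wf\equiv\mix f\mod J_{k+1}\,,\quad\text{for all $f\in I$}\,.
\end{equation}

Let $\rR$ be the module of vectors $c=(c_i)$ over $S$ such that
$\sum c_i\,dx_i=0$ in $\ol\Omega$. It is generated by the gradients of
elements of $\Aa$ and by the vectors with entries in $J_{k-1}$. It
contains $(\partial f/\partial x_i)$ for every $f\in I$. For $c\in\rR$,
the element $\sum c_i\theta_i$ of $\ol N$ projects to zero in
$\ol\Omega_x$, so it vanishes. Hence
$\sum c_i\psi_i\in J_{k-1}\Omega_y$.

Take $h$ from Lemma~\ref{tensor}, and note that $h(\psi_i)$ lies in
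$\Mm^2/J_{k+1}$. We claim that
\begin{equation}\label{linear}
\sum c_i\,h(\psi_i)=h\Big(\sum c_i\psi_i\Big)\,,\quad
\text{for all $c\in\rR$}\,.
\end{equation}
This holds on the generators of $\rR$: on the gradients by
$\cc[[x]]$-linearity, and on the others because both sides vanish. The
right hand side maps $\rR$ into $J_k/J_{k+1}$ and kills $\Mm\rR$. The left
hand side is $S$-linear and maps the generators into $J_k/J_{k+1}$, so it
kills $\Mm\rR$ too. This proves (\ref{linear}).

Let $w_1=\sum h(\psi_i)\,\xi_i$, with coefficients lifted to $\Mm^2$. If
$f$ is of type $N'$, then $w_1f\in\Mm^2I\subset J_{k+1}$. If $f$ is of
type $N$, then modulo $I$ we have
$$\xi_if\equiv\frac{\partial f}{\partial x_i}\,,\qquad
d_yf\equiv\sum_i\frac{\partial f}{\partial x_i}\,\psi_i\,.$$
So (\ref{linear}) gives $w_1f\equiv h(d_yf)=f-f(x,0)$ modulo $J_{k+1}$.
For $x=0$, all vectors in $\rR$ have entries in $\Bb_{k-1}$. So the second
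congruence also shows that
\begin{equation}\label{axis}
f(0,y)\in\prim\Bb_k\subset\prim J_k\,,\quad\text{for $f$ of type $N$}\,.
\end{equation}
Thus $w_1f\equiv\mix f$ for $f$ of type $N$. Construct $w_2$ by exchanging
the roles of $x$ and $y$. Then $w=w_1+w_2$ satisfies (\ref{w}).

\smallskip
{\em Step 2. After a change of adapted coordinates preserving
{\rm(\ref{level})}, we have $\mix I\subset J_{k+1}$.}

Put $U=\prim J_{k-1}+\Mm J_k$ and $U_m=U+(J_k\cap\Mm^m)$. We have
$wI\subset J_k$ by (\ref{w}), and
$w(\prim J_{j-1})\subset\Mm^2J_{j-1}\subset\Mm J_j$. Since
$J_j=I+\prim J_{j-1}$ for $1\le j\le k$, the field $w$ preserves these
ideals. Moreover, $wU\subset\Mm J_k\subset J_{k+1}$ and
$wU_m\subset U_{m+1}$. So the automorphism $e^{-w}$, which is tangent to
the identity, preserves $J_1,\ldots,J_k$ and all $U_m$. We may therefore
replace $I$ by $e^{-w}I$ without disturbing (\ref{level}).

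We arrange that $\mix(I\cap U_m)\subset J_{k+1}$ by descending induction
on $m$, constructing $w$ afresh at each stage. For large $m$ we have
$U_m=U$, and the inclusion follows from (\ref{w}). Suppose it holds for
$m+1$. As $J_k=I+U$, we have $U_{m+1}=(I\cap U_{m+1})+U$. So (\ref{w})
gives $wU_{m+1}\subset J_{k+1}$. For $f\in I\cap U_m$ it follows that
$w^lf\in J_{k+1}$ for all $l\ge2$, and hence
$$e^{-w}f\equiv f-\mix f\mod J_{k+1}\,.$$
The right hand side is killed by $\mix$. So the inclusion for $m$ holds
for the ideal $e^{-w}I$. At $m=0$ we are done, because $U_0=J_k\supset I$.

\smallskip
{\em Step 3. Let $\Aa'=I|_{y=0}$, $\Bb'=I|_{x=0}$ and $J'=(\Aa',\Bb')$.
Then $I_j=J'_j$ for $j\le k+1$.}

Setting $y=0$ in $J_j=I+\prim J_{j-1}$ gives
$\Aa_j=\Aa'+\prim\Aa_{j-1}$, for $1\le j\le k$. Hence $\Aa'_j=\Aa_j$ for
$j\le k$. The same holds for $\Bb'$, and so $J'_j=J_j$ for $j\le k$. By
Step~2,
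$$\mix I\subset\mix J_{k+1}\subset\Theta\,,\quad\text{where}\quad
\Theta=\sum_{i=1}^k\Aa_i\Bb_{k+1-i}S\subset J'_{k+1}\,.$$
So $I\subset J'+\Theta\subset J'_{k+1}$, and $I_{k+1}\subset J'_{k+1}$.

For the converse, expand $\Aa_i=\Aa'+\prim\Aa_{i-1}$ and
$\Bb_j=\Bb'+\prim\Bb_{j-1}$. This shows that
$\Theta\subset\Mm J'+\prim J_k$. For $f$ of type $N$, it follows from
(\ref{axis}) that both $f(0,y)$ and $f(x,0)=f-f(0,y)-\mix f$ lie in
$I_{k+1}+\Mm J'$. The same holds for type $N'$. By Nakayama's lemma,
$J'\subset I_{k+1}$, so $J'_{k+1}\subset I_{k+1}$. This proves
(\ref{level}) for all $k$.

\smallskip
{\em Step 4. Comparison with the leaves.}

Assume (\ref{level}), and let $A'=\cc[[x]]/\Aa$. The composition
$A'_k\to R_k\to A_k$ is onto and respects the filtrations. We show by
induction that $A'_j\to A_j$ is bijective for $j\le k$. This is clear for
$j=1$. If it holds for some $j<k$, then
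$$\Omega_A\otimes A_j\cong\ol N\otimes A_j\cong\ol\Omega_x\otimes A_j
\cong\Omega_{A'}\otimes A'_j\,.$$
So the natural surjection $\Omega_{A'}\otimes A'_j\to\Omega_A\otimes A_j$
is between modules of equal length, and is bijective. By (\ref{phi}),
$A'_{j+1}\to A_{j+1}$ is injective, which completes the induction.

The same argument applies to $B$. By Lemma~\ref{tensor}(a), there is
therefore for every $k$ an isomorphism of filtered algebras
$R_k\to(A\ctensor B)_k$. These isomorphisms form a torsor under an
algebraic group. In the torsor of level $k$, the images of the torsors of
higher level form a descending chain of cosets of closed subgroups, which
must stabilize. So the inverse limit of the torsors is not empty. Any
element of it is an isomorphism $R^\flat\to A^\flat\ctensor B^\flat$.
\end{pf}

\subsection{The product formula}

We return to the notation of Sections~\ref{lines} and~\ref{invariant}. For
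$\sigma\in\hH$, we view $\sigma\circ ds$ as a bilinear form on
$S\otimes V$.

\begin{lem}\label{sym}
Each line $\Lambda_i$ is spanned by the class of some $\sigma_i\in\hH$,
such that $\sigma_i\circ ds$ is symmetric or skew modulo $I^\flat$.
\end{lem}
\begin{pf}
In suitable bases over $R^\flat$, the matrix $ds^\vee$ is the direct sum
of a zero matrix and minimal presentations $\alpha_i$ of
$N_1,\ldots,N_r$. An endomorphism of the two-term complex $\alpha_i$ is
invertible if and only if it is so on $N_i$. So the endomorphism ring of
$\alpha_i$ is local. The transpose $\alpha_i^\vee$ is then an
indecomposable complex, and thus a minimal presentation of an
indecomposable non-free summand of $O$. The ideal $\Ee$ of this summand is
$\Ee(N_i)$. By Proposition~\ref{multone}, the summand is isomorphic to
$N_i$.

Hence there is an isomorphism of complexes
$\beta:\alpha_i^\vee\to\alpha_i$. As the endomorphism ring is local, one
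of $\beta\pm\beta^\vee$ is an isomorphism. Its components have the form
$(\pm\sigma_i^\vee,\sigma_i)$, where
$\sigma_i\alpha_i^\vee=\pm\alpha_i\sigma_i^\vee$. Extend $\sigma_i$ by
zero and lift it to $S$.
\end{pf}

Weights of holomorphic germs will refer to the maximal compact subgroup
$K$ of the torus.

\begin{thm}\label{product}
Let a torus $T$ act on a scheme $X$, and let $P$ be a fixed point near
which $X$ admits a weakly symmetric obstruction theory. Let
$\kappa_1,\ldots,\kappa_q$ be the non-trivial weights of $T$ on $\Lambda$,
listed with multiplicity. Then there are a $T$-stable decomposition
$$V=T_X|_P=V'\oplus V_1\oplus\ldots\oplus V_q\,,$$
an invariant Lagrangian form on $(V',0)$, with zero scheme $Y$, and
holomorphic germs $f_i\in\Mm^3$ of weight $\kappa_i$ on $(V_i,0)$, with
the following properties.

\noindent{\rm(a)} Up to an automorphism of the germ $(V,0)$, the ideals of
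$X$ and of $Y\times Z(df_1)\times\ldots\times Z(df_q)$ have the same
integral closure.

\noindent{\rm(b)} If $F_i$ is the Milnor fibre of $f_i$, and
$Y^T=Y\cap(V')^T$, then
$$\nu_X(P)=(-1)^{\dim V-\dim(V')^T}\,\nu_{Y^T}(0)\,
\prod_{i=1}^q\big(1-\chi(F_i)\big)\,.$$
In particular, if $P$ is an isolated fixed point, then
$$\nu_X(P)=(-1)^{\dim V}\prod_{i=1}^q\big(1-\chi(F_i)\big)\,.$$
\end{thm}
\begin{pf}
Let $\kappa_i$ be the weight of $\Lambda_i$, and number the lines so that
$\kappa_i$ is trivial exactly for $i>q$.

\smallskip
{\em The summands.} We first make (\ref{ks}) invariant. By
Proposition~\ref{multone}, the quotient of $\End(\Omega)$ by its radical
is $\End(N_0|_P)\times\cc^r$. The connected group $K$ fixes the centre of
this algebra. Take the endomorphism which multiplies $N_i$ by the integer
$i$, and let $z$ be its average. The two agree modulo the radical. The
algebra $R^\flat[z]$ is finite over a henselian ring, so it is a product
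of local rings, one for each eigenvalue of $z|_P$. The corresponding
idempotents are invariant, and congruent to the original projectors modulo
the radical. Replacing the $N_i$ by their images, we may assume that each
$N_i$ is $K$-stable. Let $V=V_0\oplus\ldots\oplus V_r$ be the
decomposition dual to $\bigoplus N_i|_P$.

\smallskip
{\em The factors.} By Lemma~\ref{leaves}, choose invariant leaves $A_0$ of
$N_0$ and $B$ of $N_1\oplus\ldots\oplus N_r$. Then
$\Omega_B=\bigoplus_{i\ge1}N_i\otimes B$, and a leaf of $N_i\otimes B$ is
also a leaf of $N_i$. Continue in this way, and apply
Proposition~\ref{derham} to the completions at each step. We get invariant
leaves $A_i$ of the $N_i$, and an isomorphism
\begin{equation}\label{factors}
(\widehat R)^\flat\cong(\widehat A_0)^\flat\ctensor\ldots\ctensor
(\widehat A_r)^\flat\,.
\end{equation}

The germ defined by $A_i$ lies in an invariant submanifold $M_i\subset V$
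with tangent space $V_i$. We identify $M_i$ with $(V_i,0)$ by projection,
and write $A_i=\O_{M_i,0}/\Cc_i$, with $\Cc_i\subset\Mm^2$. As
$\Omega_{A_0}$ is free, $\Cc_0=0$. Let $\Cc\subset S$ be the ideal
generated by all the $\Cc_i$. By Lemma~\ref{integral} and (\ref{factors}),
the rings $S/\ol I$ and $S/\ol\Cc$ have isomorphic completions. Formally
isomorphic analytic germs are isomorphic, by Artin's theorem~\cite{Art}.
So there is an automorphism of $(V,0)$ which carries $\ol I$ to $\ol\Cc$.

\smallskip
{\em The forms.} Let $i\ge1$. Take $\sigma_i$ as in Lemma~\ref{sym}, and
average it so that it has weight $\kappa_i$. This changes neither its
class nor its symmetry property. Let $\omega_i$ be the pullback of
$\sigma_i(s)$ to $M_i$. It has weight $\kappa_i$.

We apply Proposition~\ref{criterion} to $s|_{M_i}$ and the ideal $\Cc_i$.
The isomorphism $N_i\otimes A_i\to\Omega_{A_i}$ factors through a
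surjection onto $\Omega_{M_i}/(d(I|_{M_i})+\Cc_i\Omega_{M_i})$. So this
module equals $\Omega_{A_i}$, and $\Cc_i$ is integral over $I|_{M_i}$ by
Lemma~\ref{integral}. For $j\ne i$, the module $O_j\otimes A_i$ is free,
by the definition of a leaf. Let $\lambda$ lift the projection of
$O\otimes A_i$ onto the sum of these modules. The kernel of $\lambda|_P$
is $O_i|_P$, which $\sigma_i$ maps isomorphically onto $\Omega_{M_i}|_P$.
So the proposition applies. It shows that $\omega_i$ is Lagrangian, and
that its coefficients generate an ideal with integral closure
$\ol{\Cc_i}$.

Next, we show that $d\omega_i\preceq\omega_i$. Since $s\equiv0$ modulo
$\Cc_i$, the matrix of first derivatives of the coefficients of $\omega_i$
is congruent to the restriction of $\sigma_i\circ ds$. So it is symmetric
or skew modulo $\Cc_i$. In the symmetric case, $d\omega_i$ has
coefficients in $\Cc_i$, and we are done. In the skew case, suppose that
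$\omega_i\ne0$. Its order $m\ge2$ is also the order of $\Cc_i$. So its
initial form $\sum a_l\,dx_l$ satisfies
$\partial_ja_l+\partial_la_j=0$. The tensor $\partial_k\partial_ja_l$ is
then symmetric in $k,j$ and skew in $j,l$, hence zero. This contradicts
$m\ge2$.

\smallskip
{\em The functions.} Let $1\le i\le q$. The Lie algebra of $T$ contains a
vector field $v$ whose Lie derivative maps $\omega_i$ to $\omega_i$. Put
$f_i=\iota_v\omega_i$. It lies in $\Mm^3$ and has weight $\kappa_i$. By
Cartan's formula,
$$df_i=\omega_i-\iota_v\,d\omega_i\,.$$
As $v(0)=0$ and $d\omega_i\preceq\omega_i$, we get $df_i\asymp\omega_i$.
Let $V'=V_0\oplus\bigoplus_{i>q}V_i$ and $\omega'=\sum_{i>q}\omega_i$, and
put $Y=Z(\omega')$. We have now proved (a).

\smallskip
{\em The formula.} By Proposition~\ref{average} for the trivial group and
Lemma~\ref{cones}(b), there is a Lagrangian form $\omega\asymp s$ with
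$\nu_X(P)=\nu_{Z(\omega)}(0)$. After applying the automorphism in (a), we
have
$$\omega\asymp\omega'+df_1+\ldots+df_q\,,$$
and both sides are Lagrangian. Lemma~\ref{compare} and multiplicativity
give
$$\nu_X(P)=\nu_Y(0)\prod_{i=1}^q\nu_{Z(df_i)}(0)\,.$$
Evaluate the first factor by Proposition~\ref{formloc}, and the others
by~(\ref{milnor}).
\end{pf}

\begin{rmk}
All such correction factors occur. Given polynomials $f_i\in\Mm^3$ of
non-trivial weights on representations $V_i$ of $T$, the product of their
critical loci is a $T$-scheme. It has a symmetric obstruction theory,
being the critical locus of $\sum f_i$.
\end{rmk}

\end{document}
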